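\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}[equation]{Remark}
\newtheorem{Ex}[equation]{Example}

\newcommand{\ot}{\otimes}
\renewcommand{\k}{\Bbbk}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bq}{\mathbf q}
\newcommand{\bu}{\bullet}
\newcommand{\cP}{\mathcal P}
\newcommand{\cK}{\mathcal K}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\Wedge}{{\textstyle\bigwedge}}
\newcommand{\ctr}{\mathbin{\lrcorner}}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\coh}{H}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GL}{GL}

\title[Gerstenhaber brackets for arbitrary group extensions]
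{Gerstenhaber brackets for arbitrary group extensions of quantum symmetric algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a formula for the Gerstenhaber bracket on the Hochschild cohomology of
$S_{\bq}(V)\rtimes G$ that is valid over every field, for every choice of quantum
parameters, and for every group $G$ of graded automorphisms. When $|G|$ is
invertible, we determine the whole Gerstenhaber algebra: the bracket is a
projection of the classical Schouten bracket, twisted by multiplication in a
quantum torus. When the characteristic $p$ divides $|G|$, the Schouten formula
fails in general. For polyvector fields on a polynomial ring we find all of the
correction terms. There is one for each power of $p$, and each of them can be nonzero.
\end{abstract}

\maketitle

\section{Introduction}

Gerstenhaber \cite{G} found a graded Lie bracket on the Hochschild cohomology of an
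algebra, and this bracket gives the first obstruction to deforming the algebra.
Skew group algebras $S_{\bq}(V)\rtimes G$ of quantum symmetric algebras have many
interesting deformations, such as the quantum Drinfeld Hecke algebras
\cite{NaW}. The groups that arise there often permute the variables.

Brackets for these algebras are known under restrictions on the action, the
parameters, or the field. Suppose that $|G|$ is invertible and $G$ acts
diagonally. Then Naidu, Shroff and Witherspoon \cite{NSW} found the cohomology,
and Witherspoon and Zhou \cite{WZ} found the bracket, with coefficients
determined by chain maps between the bar and Koszul resolutions. For nondiagonal
actions, \cite{WZ} shows that brackets of cocycles with constant coefficients
vanish. For the polynomial ring in characteristic $0$, Negron and Witherspoon
\cite{NW2}, following Halbout and Tang \cite{HT} and Shepler and Witherspoon
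\cite{SW1}, proved that the bracket is a projected Schouten bracket. Tensor products twisted by a
bicharacter are treated in \cite{GNW,BW}, but a group that permutes the variables
does not preserve the tensor factors. In the modular case, Shepler and
Witherspoon \cite{SW2} (see also \cite{KMOOW}) assemble a homotopy for computing
brackets from one for the group and one for the algebra acted upon. The result is
a bimodule map when the latter homotopy is $G$-equivariant. We shall see that the
Koszul resolution need not have an equivariant one.

In this paper we remove all three restrictions. In Section~\ref{sec:twist} we
write Koszul cochains as ordinary polyvector fields with coefficients in the skew
group algebra of a quantum torus. Trading a bicharacter for twisted coefficients
is the idea of \cite{BW}; here we arrange it to be compatible with the whole
graded automorphism group. In Section~\ref{sec:homotopy} we construct an explicit
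homotopy for the group extension from a chain contraction that is not
equivariant. The method of \cite{NW1,V} then yields a bracket formula with no
hypothesis on $\bq$, $G$, or the field (Theorem~\ref{thm:general}). In
Section~\ref{sec:nonmodular} we assume that $|G|$ is invertible. We compute the
cohomology for every action (Proposition~\ref{prop:cohomology}) and show that the
general formula collapses to
\[
 \Big[\sum P\,y^\gamma g,\ \sum Q\,y^\delta h\Big]
 \ =\ \Pi\Big(\sum\{P,Q\}\,y^\delta y^\gamma\, gh\Big)
\]
(Theorem~\ref{thm:schouten}). Here $\{\ ,\ \}$ is the classical Schouten bracket,
$y^\gamma$ and $y^\delta$ are monomials in the quantum torus, and $\Pi$ is an
explicit projection. This extends the main theorems of both \cite{WZ} and
\cite{NW2}. In Section~\ref{sec:modular} we find the higher terms that appear in
characteristic $p$ in brackets of polyvector fields (Theorem~\ref{thm:modular}),
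and deduce that the hypothesis on $|G|$ in Theorem~\ref{thm:schouten} is necessary
for every finite group (Corollary~\ref{cor:sharp}). We do not compute the
cohomology groups in the modular case, where apart from
Theorem~\ref{thm:modular} our answer is a formula on cocycles.

Throughout, $\k$ is a field and $\ot=\ot_{\k}$. Homological degree is denoted by
$|\cdot|$, and tensor products of complexes and of maps follow the Koszul sign rule.

\section{Quantum symmetric algebras as twists of polynomial algebras}\label{sec:twist}

Let $V$ have basis $x_1,\dots,x_N$, and choose $q_{i,j}\in\k^\times$ with
$q_{i,i}=1$ and $q_{i,j}q_{j,i}=1$. Let $A=S_{\bq}(V)$ be the algebra generated by
$V$ with relations $x_ix_j=q_{i,j}x_jx_i$. Let $G$ be any group acting on $A$ by
graded automorphisms, and put $R=A\rtimes G$ and $S=S(V)$.

Call $x_i$ and $x_j$ equivalent if $q_{i,s}=q_{j,s}$ for all $s$, and call the span
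of an equivalence class a \emph{block}. The next lemma is known (see
\cite{KKZ,J,JS}), and we include the short proof.

\begin{Lem}
Every graded automorphism of $A$ permutes the blocks.
\end{Lem}

\begin{proof}
Elements of a block are normal in $A$. Conversely, let $0\ne v\in V$ be normal,
so that $x_jv=vv_j$ for some $v_j\in V$. Since $A$ is a $\Z^N$-graded domain,
comparing lexicographically highest terms and lowest terms shows that
$v_j\in\k x_j$. Hence $q_{j,i}$ is the same for all $x_i$ occurring in $v$. This
holds for each $j$, so $v$ lies in a block. Thus the blocks are the maximal
subspaces of $V$ consisting of normal elements.
\end{proof}

Fix a decomposition $V=V_1\oplus\dots\oplus V_\nu$ in which each $V_b$ is spanned by
some of the variables of one block and $G$ permutes the summands. The blocks
themselves will always do. Let $\Gamma=\Z^\nu$, with basis $e_1,\dots,e_\nu$
permuted by $G$, and put $\deg V_b=e_b$ and $\deg V_b^*=-e_b$. There is a
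$G$-invariant alternating bicharacter $q(\ ,\ )$ on $\Gamma$ such that
$vv'=q(e_b,e_{b'})v'v$ in $A$ for $v\in V_b$, $v'\in V_{b'}$. Let $L$ be the
quantum torus generated by $y_1^{\pm1},\dots,y_\nu^{\pm1}$ with
$y_by_{b'}=q(e_b,e_{b'})y_{b'}y_b$. It has basis
$y^\gamma=y_1^{\gamma_1}\cdots y_\nu^{\gamma_\nu}$ $(\gamma\in\Gamma)$, and $G$ acts on it
by permuting the generators.

For a $\Gamma$-graded space $M$, put
\[
 M_{\bq}=\bigoplus_{\lambda\in\Gamma}M_\lambda\ot\k y^\lambda\ \subset\ M\ot L .
\]
The assignment $v\mapsto vy_b$ for $v\in V_b$ is a $G$-equivariant algebra
isomorphism $A\to S_{\bq}$; this is a form of the usual cocycle twist \cite{AST}.
So we regard $R$ as a subalgebra of $(S\ot L)\rtimes G$. The functor
$M\mapsto M_{\bq}$ is exact. It takes graded $G$-equivariant $S$-bimodules to
$G$-equivariant $A$-bimodules, and graded free bimodules to free bimodules. Moreover
$M_{\bq}\ot_AM'_{\bq}\cong(M\ot_SM')_{\bq}$ via $ml\ot m'l'\mapsto(m\ot m')ll'$.

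Write $\bar v$ for $v\in V$ considered in $\Wedge V$. Write
$w\mapsto\sum w_1\ot w_2$ for the comultiplication of $\Wedge V$ in which each
$\bar v$ is primitive. The Koszul resolution $K=S\ot\Wedge V\ot S$ of $S$ is the free
graded commutative algebra on $v',v'',\bar v$, with $d\bar v=v'-v''$ and
augmentation $\mu:K\to S$. Similarly $K\ot_SK$ has generators
$v',v^\circ,v'',\bar v_1,\bar v_2$, with $d\bar v_1=v'-v^\circ$ and
$d\bar v_2=v^\circ-v''$. The algebra map $\Delta:K\to K\ot_SK$ with
$\bar v\mapsto\bar v_1+\bar v_2$ is a coassociative, counital, equivariant diagonal.
Twisting gives the Koszul resolution $K_{\bq}$ of $A$ together with its diagonal.

Let $\cP=S\ot\Wedge V^*=\Hom_{\k}(\Wedge V,S)$ be the algebra of polyvector fields,
with product $(P\wedge Q)(w)=\sum P(w_1)Q(w_2)$. Let
$\partial_1,\dots,\partial_N$ be the dual basis of $V^*$. Put $\Omega=S\ot\Wedge V$,
extend each $P\in\cP$ to an $S$-linear map $\Omega\to S$, and set
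$Q\ctr w=\sum Q(w_1)w_2\in\Omega$. Let $D=\sum_i\bar x_i\,\partial/\partial x_i$ be
the de Rham differential of $\Omega$. The \emph{Schouten bracket} of $P\in\cP^m$
and $Q\in\cP^n$ is
\begin{equation}\label{eq:schouten}
 \{P,Q\}=P\circ Q-(-1)^{(m-1)(n-1)}Q\circ P,\qquad
 (P\circ Q)(w)=P\big(D(Q\ctr w)\big).
\end{equation}
We use the same notation after extending scalars to a commutative $\k$-algebra.
For a linear automorphism $u$ of $V$ over such an algebra, define
\[
 P_u(s\ot w\ot s')=s\,P(w)\,u(s'),\qquad \mathsf e_u=\sum_i(x_i-ux_i)\partial_i .
\]
Then $P_u\,d=(\mathsf e_u\wedge P)_u$ as maps on $K$.

We can now describe the complex $\cK=\Hom_{A^e}(K_{\bq},R)$. Let $P\in\cP$ have
$\Gamma$-degree $\gamma$, and let $z=y^\gamma g$. Denote by $Pz$ the cochain
$wl\mapsto P(w)\,lz$, where $w\in(\Wedge V)_\lambda$ and $l\in\k y^\lambda$. Then
\[
 \cK=\bigoplus_{g\in G}\cK_g,\qquad
 \cK_g=\bigoplus_{\gamma\in\Gamma}\cP_\gamma\,y^\gamma g\ \subset\ \cP\ot Lg ,
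\]
and $h\in G$ acts by $Pz\mapsto h(P)\,hzh^{-1}$. The cup product on $\cK$ is
$(X\smile Y)(w)=\sum X(w_1)Y(w_2)$ for $w\in(\Wedge V)_{\bq}$.

Let $\cO=\k\Gamma$ be the commutative group algebra, with basis $\tau^\lambda$. It
acts on each $Lg$ by $\tau^\lambda z=y^{-\lambda}zy^\lambda$. Define an $\cO$-linear
automorphism $u_g$ of $V\ot\cO$ by
\[
 u_g(v)=g(v)\,\tau^{\deg v}.
\]
It acts by the same rule on homogeneous elements of $S$, $\Wedge V$ and $\cP$. If
$s'\in S_\lambda$, then $z\,s'y^\lambda=g(s')\,y^\lambda\,(\tau^\lambda z)$. Therefore, for
$m\in K_\lambda$ and $l\in\k y^\lambda$,
\begin{equation}\label{eq:value}
 (Pz)(ml)=l\cdot\big(P_{u_g}(m)\,z\big),
\end{equation}
where the coefficients from $\cO$ act on $z$. In particular, the differential of
$\cK_g$ is left multiplication by $\mathsf e_{u_g}$.

Finally, for $z\in Lg$ and $z'=l'h\in Lh$, put $z\star z'=l'zh$. Thus
$y^\gamma g\star y^\delta h=y^\delta y^\gamma gh$. Expanding both sides shows that
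\begin{equation}\label{eq:star}
 \tau^\lambda(z\star z')=(\tau^{h\lambda}z)\star(\tau^\lambda z').
\end{equation}
For $F=\sum F_i\ot o_i\ot o_i'$ in $\cP\ot\cO\ot\cO$, we write
\[
 F\langle z,z'\rangle=\sum F_i\,\big((o_iz)\star(o_i'z')\big)\ \in\ \cP\ot Lgh .
\]

\section{Chain contractions and homotopies for group extensions}\label{sec:homotopy}

We compute brackets by the following theorem of Negron and Witherspoon
\cite[Theorem~3.2.5]{NW1}. In this generality it is proved in \cite[Section~4]{V}.

\begin{Thm}\label{thm:NW}
Let $\mu:B\to R$ be a projective bimodule resolution of an algebra $R$, with a
coassociative and counital diagonal $\Delta:B\to B\ot_RB$. Let
$\phi:B\ot_RB\to B$ be a bimodule map of degree $1$ with
$d\phi+\phi d=\mu\ot1-1\ot\mu$. For cochains $\alpha,\beta\in\Hom_{R^e}(B,R)$, put
\[
 \alpha\circ\beta=\alpha\,\phi\,(1\ot\beta\ot1)(\Delta\ot1)\Delta .
\]
If $\alpha$ and $\beta$ are cocycles, their Gerstenhaber bracket is represented by
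$\alpha\circ\beta-(-1)^{(|\alpha|-1)(|\beta|-1)}\beta\circ\alpha$.
\end{Thm}

Let $E$ be the homogeneous bar resolution of the trivial $G$-module. Its basis in
degree $r$ consists of the tuples $\sigma=(g_0,\dots,g_r)$. Let $\partial$ be its
differential and $\epsilon$ its augmentation. Its diagonal is
$\sigma\mapsto\sum\sigma_1\ot\sigma_2=\sum_i(g_0,\dots,g_i)\ot(g_i,\dots,g_r)$.

If $M$ is a $G$-equivariant $A$-bimodule, then $M\ot\k G$ is an $R$-bimodule, with
$ag\,(m\ot h)\,a'g'=a\,g(m)\,gh(a')\ot ghg'$. There are isomorphisms
\begin{gather*}
 (M\ot\k G)\ot_R(M'\ot\k G)\cong(M\ot_AM')\ot\k G,\\
 \Hom_{R^e}(M\ot\k G,-)\cong\Hom_{A^e}(M,-)^G ,
\end{gather*}
the first being $(m\ot g)\ot(m'\ot g')\mapsto m\ot gm'\ot gg'$. The terms of
$E\ot K_{\bq}$ are free over $A^e\rtimes G$. Hence
\[
 B=E\ot K_{\bq}\ot\k G
\]
is a projective bimodule resolution of $R$, the twisted product resolution used in
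\cite{SW2}. The diagonals of $E$ and $K$ give a coassociative counital diagonal on
$B$. The complex $\Hom_{R^e}(B,R)$ is the total complex of
$C^\bu(G,\cK)=\Hom_G(E,\cK)$, where we write $\alpha(\sigma\ot w)=\alpha(\sigma)(w)$.

To construct $\phi$, give $\Omega$ the $S$-linear Koszul differential $d\bar v=v$,
and let $\pi:\Omega\to\k\subset\Omega$ be the projection onto the constants. For a
monomial $x^a\bar x_J\neq1$, let $i$ be the least index such that $a_i>0$ or
$i\in J$. Put
\[
 \eta(1)=0,\qquad \eta(x^a\bar x_J)=
 \begin{cases}(x^a/x_i)\,\bar x_i\bar x_J&\text{if } i\notin J,\\ 0&\text{if } i\in J.\end{cases}
\]
This is the tensor product of the evident contractions in one variable, so
$d\eta+\eta d=1-\pi$ and $\eta\pi=\pi\eta=0$. The conjugates $\eta_g=g\eta g^{-1}$
have the same properties and preserve $\Gamma$-degree. For
$\sigma=(g_0,\dots,g_r)$, put $\eta_\sigma=\eta_{g_0}\cdots\eta_{g_r}$, and extend
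linearly in $\sigma$. The Leibniz rule gives
\begin{equation}\label{eq:coherent}
 d\eta_\sigma+(-1)^r\eta_\sigma d=
 \begin{cases}1-\pi&\text{if } r=0,\\ \eta_{\partial\sigma}&\text{if } r>0.\end{cases}
\end{equation}

We identify $\Omega\ot K$ with $K\ot_SK$, as equivariant differential graded
algebras, by using $\Delta$ on $K$ and
\begin{equation}\label{eq:split}
 v\mapsto v^\circ-v'',\qquad \bar v\mapsto\bar v_2
\end{equation}
on $\Omega$. Let $\mu_L=\mu\ot1$ and $\mu_R=1\ot\mu$ be the two maps $K\ot_SK\to K$.
Both restrict to the identity on the factor $K$. On the factor $\Omega$, the map
$\mu_R$ is $\pi$, while $\mu_L$ sends $v$ to $v'-v''$ and $\bar v$ to $\bar v$. In
particular $\mu_L(\pi\ot1)=\mu_R$.

\begin{Prop}\label{prop:phi}
Define $\phi:E\ot E\ot(K\ot_SK)\to E\ot K$ by
\[
 (-1)^{|\sigma|}\phi(\sigma\ot\sigma'\ot m)=
 (\sigma,\sigma')\ot\mu_L(m)+\epsilon(\sigma')\sum\sigma_1\ot\mu_L(\eta_{\sigma_2}\ot1)(m),
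\]
where $(\sigma,\sigma')$ is the concatenation. Then $\phi$ induces an $R$-bimodule
map $B\ot_RB\to B$ satisfying the hypothesis of Theorem~\ref{thm:NW}.
\end{Prop}

\begin{proof}
The map $\phi$ is a $\Gamma$-graded $S$-bimodule map. It is equivariant because
$\eta_{g\sigma}=g\eta_\sigma g^{-1}$. So we may apply $(-)_{\bq}\ot\k G$ to it, and
it remains to compute $d\phi+\phi d$.

The map $j(\sigma\ot\sigma')=(-1)^{|\sigma|}(\sigma,\sigma')$ satisfies
$dj+jd=\epsilon\ot1-1\ot\epsilon$. The first summand of $\phi$ is $j\ot\mu_L$, and it
contributes $(\epsilon\ot1-1\ot\epsilon)\ot\mu_L$.

By \eqref{eq:coherent}, the map
$\hat\eta(\sigma\ot m)=(-1)^{|\sigma|}\mu_L(\eta_\sigma\ot1)(m)$ satisfies
$d\hat\eta+\hat\eta d=\epsilon\ot(\mu_L-\mu_R)$. The second summand of $\phi$ is the
composite of $1\ot\epsilon$, the diagonal of $E$, and $1\ot\hat\eta$. It therefore
contributes $(1\ot\epsilon)\ot(\mu_L-\mu_R)$. The two contributions add up to
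$(\epsilon\ot1)\ot\mu_L-(1\ot\epsilon)\ot\mu_R$, as required.
\end{proof}

\section{Gerstenhaber brackets for arbitrary group extensions}\label{sec:general}

We first define the operations that occur in the formula. Let $g,h\in G$, and
extend scalars to $\cO\ot\cO$. Let $u$ be $u_g$ with coefficients in the first
factor, and let $u'$ be $u_h$ with coefficients in the second. Define
homomorphisms of graded commutative algebras $T:\Omega\to\Omega\ot\Omega$ and
$M:\Omega\ot\Omega\to\Omega$ by
\begin{gather*}
 T(v)=v\ot1+1\ot v,\qquad T(\bar v)=\overline{u'v-v}\ot1+1\ot\bar v,\\
 M(v\ot1)=v-uv,\qquad M(1\ot v)=uv,\qquad M(\bar v\ot1)=M(1\ot\bar v)=\bar v .
\end{gather*}
For a tuple $\sigma=(g_0,\dots,g_r)$ and polyvector fields $P$ and $Q$, put
\begin{equation}\label{eq:circ-sigma}
 (P\circ_\sigma Q)(w)=P\big(M(\eta_\sigma\ot1)\,T(Q\ctr w)\big).
\end{equation}
For cochains $Pz\in\cK_g^m$ and $Qz'\in\cK_h^n$, put
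\[
 Pz\circ_\sigma Qz'=(P\circ_\sigma Q)\langle z,z'\rangle\ \in\ \cK_{gh}^{m+n-r-1}.
\]
This vanishes if $r\geq m$. For $r=0$ it is built from twisted difference
quotients, like the formulae of \cite{WZ}.

\begin{Thm}\label{thm:general}
Let $\k$ be any field, and let $G$ be any group acting on $S_{\bq}(V)$ by graded
automorphisms. For $\alpha\in C^a(G,\cK^m)$ and $\beta\in C^b(G,\cK^n)$, let
$\alpha\circ\beta$ be the sum of the cochain in $C^{a+b-1}(G,\cK^{m+n})$ whose value
at $(g_0,\dots,g_{a+b-1})$ is
\begin{equation}\label{eq:group-term}
\begin{aligned}
 \sum_{i=0}^{a-1}\sum_{h\in G}&(-1)^{i(b-1)+n(a-1)}\,\beta(g_i,\dots,g_{i+b})_h\\
 &\smile\alpha(h^{-1}g_0,\dots,h^{-1}g_i,\ g_{i+b},\dots,g_{a+b-1})
\end{aligned}
\end{equation}
and, for $0\le r<m$, the cochains in $C^{a+b+r}(G,\cK^{m+n-r-1})$ whose values at
$(g_0,\dots,g_{a+r+b})$ are
\begin{equation}\label{eq:koszul-term}
 (-1)^{(a+r)(b+n-1)}\,\alpha(g_0,\dots,g_a)\circ_{(g_a,\dots,g_{a+r})}
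 \beta(g_{a+r},\dots,g_{a+r+b}).
\end{equation}
Here the subscript $h$ denotes the component in $\cK_h$. Extend $\circ$ bilinearly.
Then the Gerstenhaber bracket on $\HH^\bu(S_{\bq}(V)\rtimes G)$ is given on cocycles by
\[
 [\alpha,\beta]=\alpha\circ\beta-(-1)^{(|\alpha|-1)(|\beta|-1)}\beta\circ\alpha .
\]
\end{Thm}

\begin{proof}
We show that $\alpha\circ\beta$ is the operation of Theorem~\ref{thm:NW} for the
homotopy of Proposition~\ref{prop:phi}. Let $w\in(\Wedge V)_{\bq}$, and split
$\sigma$ and $w$ into three parts by the diagonals. Only terms with $|\sigma_2|=b$ and
$|w_2|=n$ contribute. Write $\beta(\sigma_2)(w_2)=\sum_h f_hh$ with $f_h\in A$. Applying
$1\ot\beta\ot1$ and moving $h$ to the right, we obtain
\[
 \sum(-1)^{(b+n)|\sigma_1|+n|\sigma_3|+n|w_1|}\
 \sigma_1\ot h\sigma_3\ot\big(w_1\ot f_h\,h(w_3)\big)\ot h .
\]
It remains to apply $\alpha\phi$. The map $\phi$ supplies a further sign
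$(-1)^{|\sigma_1|}$.

The first summand of $\phi$ vanishes unless $|w_1|=0$. Since $\alpha$ has group
degree $a$, we also need $|\sigma_1|=i$ and $|\sigma_3|=a-1-i$ for some $i$. The sign is
then that of \eqref{eq:group-term}. By equivariance of $\alpha$,
\[
 f_h\,\alpha(\sigma_1,h\sigma_3)(hw_3)\,h=f_hh\cdot\alpha(h^{-1}\sigma_1,\sigma_3)(w_3),
\]
which gives \eqref{eq:group-term}.

The second summand of $\phi$ vanishes unless $|\sigma_3|=0$. It splits
$\sigma_1=(g_0,\dots,g_{a+r})$ into $(g_0,\dots,g_a)$ and $\rho=(g_a,\dots,g_{a+r})$.
The sign, apart from $(-1)^{n|w_1|}$, is that of \eqref{eq:koszul-term}. So it
suffices to prove that, for $X=Pz\in\cK_g$ and $Y=Qz'\in\cK_h$,
\begin{equation}\label{eq:claim}
 (X\circ_\rho Y)(w)=\sum(-1)^{n|w_1|}\,
 X\Big(\mu_L(\eta_\rho\ot1)\big(w_1\ot Y(w_2)h^{-1}\cdot h(w_3)\big)\Big)\,h .
\end{equation}

Change notation, writing the argument as $wl$ with $w\in\Wedge V$ homogeneous and
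$l=l_1l_2l_3$, where $\deg l_i=\deg w_i$. We have
$l_1l_2\,z'\,l_3=l\,(\tau^{\deg w_3}z')$. Together with \eqref{eq:value}, this shows
that the right side of \eqref{eq:claim} is $l\cdot F\langle z,z'\rangle$, where
\[
 F=P_u\,\mu_L(\eta_\rho\ot1)\Big(\sum(-1)^{n|w_1|}\,w_1\ot Q(w_2)\,u'(w_3)\Big).
\]
The sign $(-1)^{n|w_1|}$ is the one produced by moving $w_2$ past $w_1$. Hence the sum
in parentheses is the image of $Q\ctr w$ under the algebra map
$\Omega\to K\ot_SK$ given by $v\mapsto v^\circ$ and
$\bar v\mapsto\bar v_1+(\overline{u'v})_2$. Under the identification
\eqref{eq:split}, this map is $T$ followed by the inclusion of $\Omega\ot\Omega$ in
$\Omega\ot K$ that sends the second copy of $v$ to $v''$. Finally, $P_u$ substitutes
$v$ for $v'$ and $uv$ for $v''$, so $P_u\mu_L$ restricts to $PM$ on $\Omega\ot\Omega$.
Thus $F=(P\circ_\rho Q)(w)$, which proves \eqref{eq:claim}.
\end{proof}

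\section{Nonmodular actions}\label{sec:nonmodular}

In this section $G$ is finite and $|G|\neq0$ in $\k$. The inclusion of $\cK^G$ in
$C^0(G,\cK)$ as the constant functions is then a quasi-isomorphism onto the total
complex. A left inverse chain map sends a cochain to the average of the values of
its component in $C^0(G,\cK)$.

We begin with the commutative model \cite{F,GK}. Let $\cO'$ be a commutative
$\k$-algebra and let $W=V\ot\cO'$. Call $u\in\GL(W)$ \emph{split} if it is conjugate
to some $u_0\in\GL(V)$ with $V=V^{u_0}\oplus(1-u_0)V$. In that case
$W=W^u\oplus(1-u)W$, with free summands, and we put
\[
 \cH(u)=S(W^u)\ot\Wedge(W^u)^*\ot\det\big((1-u)W\big)^*\ \subset\ \cP\ot\cO' ,
\]
with all constructions taken over $\cO'$. Choose a basis of $W$ adapted to the
decomposition. Let $\Pi_u$ be the projection onto $\cH(u)$ that deletes the
monomials outside $\cH(u)$; it does not depend on the basis. For any
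$u\in\GL(W)$, let $I_u$ be the ideal of $S(W)$ generated by $(1-u)W$. For split $u$
we have the following facts.
\begin{itemize}
\item[(a)] $\Pi_u$ annihilates $I_u\cdot(\cP\ot\cO')$.
\item[(b)] If $Q\in\cH(u)$, then $\mathsf e_u\wedge Q=0$, the values of $Q$ on
$\Wedge W$ lie in $S(W^u)$, and $Q\ctr w\in S(W^u)\ot\Wedge W^u$ for all $w$.
\item[(c)] $\Pi_u$ is a quasi-isomorphism from $(\cP\ot\cO',\mathsf e_u\wedge-)$ to
$\cH(u)$ with the zero differential.
\end{itemize}
The first two are immediate in an adapted basis. For (c), the complex is the tensor
product of $S(W^u)\ot\Wedge(W^u)^*$ with the Koszul complex of a basis of $(1-u)W$
in $S((1-u)W)$.

In the quantum case, one group element gives rise to a family of linear maps. Fix
$g\in G$ and a coset $c\in\Gamma/(g-1)\Gamma$. Put
\[
 \cP_c=\bigoplus_{\gamma\in c}\cP_\gamma,\qquad
 \cK_{g,c}=\bigoplus_{\gamma\in c}\cP_\gamma\,y^\gamma g .
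\]
The sums $\lambda_C=\sum_{b\in C}e_b$ over the cycles $C$ of $g$ on $\{1,\dots,\nu\}$
form a basis of $\Gamma^g$ and extend to a basis of $\Gamma$. Choose a character
$t:\Gamma\to\k^\times$ such that
\begin{equation}\label{eq:t}
 t(\lambda_C)=q(\gamma-e_b,\lambda_C)\qquad(\gamma\in c,\ b\in C)
\end{equation}
for every cycle $C$. The right side is independent of $\gamma$ and $b$ because
$q(\ ,\ )$ is $g$-invariant. Define $g_c\in\GL(V)$ by
\[
 g_c(v)=t(e_b)\,g(v)\qquad(v\in V_b).
\]
Choose also $z_0=y^{\gamma_0}g$ with $\gamma_0\in c$.

\begin{Prop}\label{prop:cohomology}
The map $g_c$ is split, and the rule $\theta(P\,\tau^\lambda z_0)=t(\lambda)P$ defines an
isomorphism of complexes $\theta:\cK_{g,c}\to(\cP_c,\mathsf e_{g_c}\wedge-)$. Put
\[
 \cH_{g,c}=\theta^{-1}\big(\cH(g_c)\cap\cP_c\big),\qquad
 \Pi|_{\cK_{g,c}}=\theta^{-1}\Pi_{g_c}\theta,\qquad \cH=\bigoplus_{g,c}\cH_{g,c}.
\]
Then $\Pi:\cK\to\cH$ is a $G$-equivariant quasi-isomorphism, independent of the choices
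of $t$ and $z_0$. In particular,
\[
 \HH^\bu(S_{\bq}(V)\rtimes G)\cong\cH^G .
\]
\end{Prop}

\begin{proof}
If $n$ is the order of $g$, then $g_c^{\,n}$ acts by a nonzero scalar on each $V_b$.
Since $n\ne0$ in $\k$, the minimal polynomial of $g_c$ is separable. So $g_c$ is split.

Let $L_{g,c}$ be the span of the elements $y^\gamma g$ with $\gamma\in c$. The operator
$\tau^\lambda$ takes $y^\gamma g$ to a nonzero multiple of $y^{\gamma+(g-1)\lambda}g$. For a
cycle $C$ through $b$, put $y_C=y_by_{gb}y_{g^2b}\cdots$, with one factor for each
element of $C$. Then $g(y_C)=y_b^{-1}y_Cy_b$, so
\[
 \tau^{\lambda_C}(y^\gamma g)=y_C^{-1}y^\gamma\,g(y_C)\,g
 =q(\gamma,\lambda_C)\,q(\lambda_C,e_b)\,y^\gamma g=t(\lambda_C)\,y^\gamma g .
\]
It follows that $L_{g,c}$ is free of rank one, on $z_0$, over
\[
 \cO_{g,c}=\cO\big/\big(\tau^\lambda-t(\lambda):\lambda\in\Gamma^g\big).
\]
The specialization $\tau^\lambda\mapsto t(\lambda)$ of this ring takes $u_g$ to $g_c$. It induces
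a functional on $L_{g,c}$ that is nonzero on each $y^\gamma g$. Hence $\theta$ is
well defined and bijective, and it is a chain map by \eqref{eq:value}. By (c),
$\Pi$ is a quasi-isomorphism.

We next describe $\Pi$ without choices. The rule
$s((g-1)\lambda)=\tau^\lambda/t(\lambda)$ defines a homomorphism
$(g-1)\Gamma\to\cO_{g,c}^\times$. It extends to $\Gamma$, since $\Gamma/(g-1)\Gamma$ is
free. Let $s$ act on $V_b\ot\cO_{g,c}$ by $s(e_b)$. Then $u_g=s\,g_c\,s^{-1}$, so $u_g$
is split over $\cO_{g,c}$, and $\Pi_{u_g}$ acts on $\cP\ot L_{g,c}$.

Give $Py^\gamma g$ the degree $\deg P-\gamma$, and give $\tau^\lambda$ the degree
$(1-g)\lambda$. Then $u_g$, and hence $\Pi_{u_g}$, is homogeneous of degree $0$. So
$\Pi_{u_g}$ preserves the part of degree $0$, which is $\cK_{g,c}$. Since $\Pi_{u_g}$
specializes to $\Pi_{g_c}$, we conclude that
\begin{equation}\label{eq:intrinsic}
 \Pi|_{\cK_{g,c}}=\Pi_{u_g}|_{\cK_{g,c}},\qquad \cH_{g,c}=\cK_{g,c}\cap\cH(u_g)z_0 .
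\end{equation}
This description is independent of choices. It also shows equivariance, because the
diagonal action of $h\in G$ on $V\ot\cO$ conjugates $u_g$ to $u_{hgh^{-1}}$.
\end{proof}

\begin{Ex}
Let $N=2$ and $q_{1,2}=-1\neq1$, and let $g$ interchange $x_1$ and $x_2$. A coset $c$ is
an integer, the total degree, and \eqref{eq:t} reads $t(e_1+e_2)=(-1)^{c-1}$. For odd $c$
we may take $g_c=g$, a reflection. For even $c$ the map $g_c$ has no nonzero fixed
vector. Put $v=x_1+x_2$. Via $\theta$, the space $\HH^\bu(A,Ag)$ has a basis consisting of
$v^{2j}(\partial_1-\partial_2)$ and $v^{2j+1}\partial_1\wedge\partial_2$ for $j\geq0$, together
with the single class $\partial_1\wedge\partial_2$ for $c=-2$.
\end{Ex}

The next lemma reduces the difference quotients in \eqref{eq:circ-sigma} to derivatives.

\begin{Lem}\label{lem:congruence}
Let $u,u'\in\GL(W)$ be split, let $P\in\cH(u)$ and $Q\in\cH(u')$, and put $I=I_{uu'}$.
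Then, modulo $I\cdot(\cP\ot\cO')$,
\begin{itemize}
\item[(i)] $P\circ_{(g_0)}Q\equiv P\circ Q$ for every $g_0\in G$;
\item[(ii)] $u(Q)\circ P\equiv Q\circ P$.
\end{itemize}
\end{Lem}

\begin{proof}
Put $U=W^{u'}$. For $v\in U$ we have $v-uv=v-uu'v\in I$. So $u$ acts as the identity
on $S(U)$ modulo $I$.

(i). By (b), $Q\ctr w$ is a sum of terms $fw'$ with $f\in S(U)$ and $w'\in\Wedge U$. For
such a term, $T(fw')=\sum f_1\ot f_2w'$, where $f_1,f_2\in S(U)$ are homogeneous
polynomials. Terms with $f_1$ constant are annihilated by $\eta_{g_0}\ot1$. Since
$\eta_{g_0}(v)=\bar v$, the terms with $f_1$ linear contribute
\[
 P\Big(\sum_i\bar x_i\,u\Big(\frac{\partial f}{\partial x_i}\Big)w'\Big)\equiv P\big(D(fw')\big).
\]
We must show that the remaining terms contribute elements of $I$.

Let $f_1$ have degree at least $2$. Choose $\xi\in S^{\geq1}(U)\ot\Wedge^1U$ with $d\xi=f_1$.
Then $\eta_{g_0}f_1-\xi$ is a cycle of homological degree $1$, so it equals $d\zeta$ for
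some $\zeta$. The element $M(\xi\ot1)$ has coefficients in $I$, since $M(v\ot1)\in I$
for $v\in U$. To treat $d\zeta$, let $d_u$ be the $S(W)$-linear derivation with
$d_u\bar v=v-uv$, and put $\zeta'=M(\zeta\ot1)$. Then $M(d\zeta\ot1)=d_u\zeta'$. Also
$Pd_u=\mathsf e_u\wedge P=0$ by (b). Hence
\[
 P\big(M(d\zeta\ot f_2w')\big)=P\big(d_u(\zeta')\,u(f_2)\,w'\big)
 =-P\big(\zeta'\,u(f_2)\,d_uw'\big).
\]
This lies in $I$ because $w'\in\Wedge U$.

(ii). By (b), the element $m=D(P\ctr w)$ lies in $S(W^u)\ot\Wedge W^u$, so it is fixed by
$u$. Thus $(u(Q)\circ P)(w)=u(Q(m))$. Now $Q(m)\in S(W^u)\cdot S(U)$, and $u$ acts as the
identity on this subalgebra modulo $I$.
\end{proof}

\begin{Thm}\label{thm:schouten}
Let $G$ be a finite group acting on $S_{\bq}(V)$ by graded automorphisms, with $|G|\ne0$ in
$\k$. Let $\alpha=\sum P\,y^\gamma g$ and $\beta=\sum Q\,y^\delta h$ be homogeneous elements of
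$\cH^G\cong\HH^\bu(S_{\bq}(V)\rtimes G)$. Then
\begin{align*}
 \alpha\smile\beta&=\Pi\Big(\sum(P\wedge Q)\,y^\delta y^\gamma\,gh\Big),\\
 [\alpha,\beta]&=\Pi\Big(\sum\{P,Q\}\,y^\delta y^\gamma\,gh\Big),
\end{align*}
where the sums run over all pairs consisting of a term of $\alpha$ and a term of $\beta$.
\end{Thm}

\begin{proof}
Let $m=|\alpha|$ and $n=|\beta|$. We write $z=y^\gamma g$ and $z'=y^\delta h$.

\textbf{Step (i).} We first pass from congruences to equalities. Consider the
components of $\alpha$ in $\cH_{g,c}$ and of $\beta$ in $\cH_{h,c'}$. By
\eqref{eq:intrinsic}, they have the form $\tilde Pz_0$ and $\tilde Qz_0'$, where
$\tilde P\in\cH(u)$ and $\tilde Q\in\cH(u')$. Here $u$ and $u'$ are as in
Section~\ref{sec:general}, and they are split over $\cO'=\cO_{g,c}\ot\cO_{h,c'}$. For
$v\in V_b$ we have $uu'v=gh(v)\,(\tau^{he_b}\ot\tau^{e_b})$. So \eqref{eq:star} gives
\[
 \big((v-uu'v)F\big)\langle z_0,z_0'\rangle=(v-u_{gh}v)\cdot F\langle z_0,z_0'\rangle
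 \qquad(F\in\cP\ot\cO').
\]
By (a) and \eqref{eq:intrinsic}, elements of $\cP\ot\cO'$ that are congruent modulo
$I_{uu'}$ therefore have the same image under $F\mapsto\Pi_{u_{gh}}(F\langle z_0,z_0'\rangle)$.
All of the operations in Lemma~\ref{lem:congruence} are $\cO'$-bilinear. Applying the
lemma to $\tilde P$ and $\tilde Q$ and summing over the components, we obtain
\begin{align}
 \Pi(\alpha\circ_{(g_0)}\beta)&=\Pi\Big(\sum(P\circ Q)\,z\star z'\Big),\label{eq:first}\\
 \Pi\Big(\sum(u(Q)\circ P)\langle z,z'\rangle\Big)&=\Pi\Big(\sum(Q\circ P)\,z\star z'\Big).\label{eq:second}
\end{align}

\textbf{Step (ii).} Apply Theorem~\ref{thm:general} with $a=b=0$. The component of
$[\alpha,\beta]$ in $C^0(G,\cK)$ is the function
\[
 g_0\ \mapsto\ \alpha\circ_{(g_0)}\beta-(-1)^{(m-1)(n-1)}\beta\circ_{(g_0)}\alpha .
\]
The class of the bracket in $\cH^G$ is obtained by averaging over $g_0$ and applying $\Pi$.
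By \eqref{eq:first} and its analogue with $\alpha$ and $\beta$ interchanged,
\[
 [\alpha,\beta]=\Pi\Big(\sum(P\circ Q)\,z\star z'
 -(-1)^{(m-1)(n-1)}\sum(Q\circ P)\,z'\star z\Big).
\]

\textbf{Step (iii).} We reorder the factors in the second sum. For a fixed term $Pz$ of
$\alpha$, with $z\in Lg$, invariance allows us to replace $\beta$ by
$g(\beta)=\sum g(Q)\,gz'g^{-1}$. We have
\[
 (gz'g^{-1})\star z=zz'=(\tau^\delta z)\star z',\qquad u(Q)=g(Q)\,(\tau^\delta\ot1).
\]
Therefore $\sum(Q\circ P)\,z'\star z=\sum(u(Q)\circ P)\langle z,z'\rangle$. Now
\eqref{eq:second} and \eqref{eq:schouten} give the formula for the bracket.

\textbf{Step (iv).} For the cup product, invariance gives $h\,\alpha(w)=\alpha(hw)\,h$. As in
the proof of \eqref{eq:claim}, it follows that $\beta\smile\alpha$ is the sum over all pairs of
components of $F\langle z_0,z_0'\rangle$, where
$F(w)=\sum\tilde Q(w_1)\tilde P(u'w_2)$. By (b), $u'$ may be omitted, so
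$F=\tilde Q\wedge\tilde P$. Hence $\beta\smile\alpha=\sum(Q\wedge P)\,z\star z'$. The formula
follows from graded commutativity of $\HH^\bu$ and of $\cP$.
\end{proof}

\begin{Rem}
If all $q_{i,j}=1$, then $g_c=g$ and the monomials $y^\gamma$ may be omitted.
Theorem~\ref{thm:schouten} then becomes the main theorem of \cite{NW2}, now valid whenever
$|G|$ is invertible.
\end{Rem}

We specialize finally to the setting of \cite[Section~7]{WZ}, where the coefficients can
be written down. Suppose that $g(x_i)=\chi_i(g)x_i$, and take $V_i=\k x_i$. Put
$\chi_\gamma=\prod_i\chi_i^{\gamma_i}$. As in \cite{NSW}, let $C_g$ be the set of
$\gamma\in\Z_{\geq-1}^N$ such that, for each $i$, either $\gamma_i=-1$ or
$\prod_sq_{i,s}^{\gamma_s}=\chi_i(g)$. Let $\cR$ denote averaging over $G$.

\begin{Cor}
Suppose that $G$ acts diagonally. Let $P\in\cP_\gamma$ and $Q\in\cP_\delta$ be monomials, with
$\gamma\in C_g$ and $\delta\in C_h$. Then $[\cR(Py^\gamma g),\cR(Qy^\delta h)]$ is zero if
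$\gamma+\delta\notin C_{gh}$, and otherwise it equals
\[
 \frac{1}{|G|^2}\prod_{i>j}q_{i,j}^{\delta_i\gamma_j}\sum_{k,\ell\in G}
 \chi_\gamma(k)\chi_\delta(\ell)\,\{P,Q\}\,y^{\gamma+\delta}\,kgk^{-1}\ell h\ell^{-1}.
\]
\end{Cor}

\begin{proof}
Each coset $c$ is a single element $\gamma$, and $g_\gamma$ multiplies $x_i$ by
$\chi_i(g)\prod_sq_{s,i}^{\gamma_s}$. So $\Pi$ is the identity on $\cP_\gamma y^\gamma g$ if
$\gamma\in C_g$, and it is zero there otherwise. The set $C_g$ depends only on the action of
$g$ on $V$, and $y^\delta y^\gamma=\prod_{i>j}q_{i,j}^{\delta_i\gamma_j}y^{\gamma+\delta}$. Now apply
Theorem~\ref{thm:schouten}.
\end{proof}

\section{Modular actions}\label{sec:modular}

Let $\k$ have characteristic $p>0$, and let $G$ be any group. We show that the terms with
$r>0$ in Theorem~\ref{thm:general} survive in cohomology, already for the polynomial
ring. Take all $q_{i,j}=1$ and $\nu=1$. Then $L$ is central, and we omit it from the
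notation. The summand $\cK_1=\cP$ has zero differential, so $\coh^\bu(G,\cP)$ is a direct
summand of $\HH^\bu(S\rtimes G)$. By Theorem~\ref{thm:general}, it is closed under the bracket.

For $s\ge1$, the part $\Omega_{[s]}$ of $\Omega$ of total degree $s$ is the exact sequence
\[
 0\to\Wedge^sV\to V\ot\Wedge^{s-1}V\to\dots\to S^{s-1}V\ot V\to S^sV\to0 .
\]
Denote its Yoneda class by
\[
 \kappa_s\in\Ext_G^{s-1}(S^sV,\Wedge^sV)=\coh^{s-1}\big(G,\Hom_{\k}(S^sV,\Wedge^sV)\big).
\]
Thus $\kappa_1$ is the identity of $V$. By \eqref{eq:coherent}, the maps
$\sigma\ot f\mapsto\eta_\sigma f$ form a comparison morphism from $E\ot S^sV$ to this sequence.
So $\kappa_s$ is represented by the cocycle $\sigma\mapsto\eta_\sigma|_{S^sV}$, where
$|\sigma|=s-1$.

Let $\partial^{(J)}$, for $J\in\Z_{\geq0}^N$, be the divided power derivatives, which satisfy
$f(x+x')=\sum_Jx^J(\partial^{(J)}f)(x')$. Define an equivariant map
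$\cP^m\ot\Hom_{\k}(S^sV,\Wedge^sV)\ot\cP^n\to\cP^{m+n-s}$ by sending $P\ot\kappa\ot Q$ to
\begin{equation}\label{eq:trilinear}
 w\ \mapsto\ \sum_{J_1+\dots+J_N=s}P\big(\kappa(x^J)\,\partial^{(J)}(Q\ctr w)\big).
\end{equation}
For $\alpha\in\coh^a(G,\cP^m)$ and $\beta\in\coh^b(G,\cP^n)$, let
\[
 \alpha\circ_s\beta\ \in\ \coh^{a+b+s-1}(G,\cP^{m+n-s})
\]
be the image of $(-1)^{(a+s-1)(b+n-1)}\,\alpha\smile\kappa_s\smile\beta$ under this map, the
cup products being those of group cohomology. The operation $\circ_1$ is the one that
defines the Schouten bracket.

\begin{Thm}\label{thm:modular}
With notation as above:
\begin{itemize}
\item[(i)] the Gerstenhaber bracket on $\coh^\bu(G,\cP)$ is
\[
 [\alpha,\beta]=\sum_{j\geq0}\Big(\alpha\circ_{p^j}\beta
 -(-1)^{(|\alpha|-1)(|\beta|-1)}\beta\circ_{p^j}\alpha\Big);
\]
\item[(ii)] if $G$ is finite and has an elementary abelian subgroup of order $s=p^j>1$, then
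there are a permutation module $V$ and invariants $\alpha\in(\cP^s)^G$ and $f\in S^G$ such
that $[\alpha,f]$ has a nonzero component in $\coh^{s-1}(G,S)$.
\end{itemize}
\end{Thm}

\begin{proof}
(i). Consider first the terms \eqref{eq:group-term}, in which only $h=1$ occurs. Put
$\sigma_i'=(g_0,\dots,g_i,g_{i+b},\dots,g_{a+b-1})$ and
$\sigma_i''=(g_0,\dots,g_i,g_{i+a},\dots,g_{a+b-1})$. The contribution of these terms to the
bracket is $(-1)^{n(a-1)+mn}$ times
\begin{align*}
 &\sum_{i=0}^{a-1}(-1)^{i(b-1)}\alpha(\sigma_i')\wedge\beta(g_i,\dots,g_{i+b})\\
 &\qquad-(-1)^{(a-1)(b-1)}\sum_{i=0}^{b-1}(-1)^{i(a-1)}\alpha(g_i,\dots,g_{i+a})\wedge\beta(\sigma_i'').
\end{align*}
The two sums are $(-1)^{a(b+1)}$ and $(-1)^{b(a+1)}$ times Steenrod's products
$\alpha\smile_1\beta$ and $\beta\smile_1\alpha$, with coefficients multiplied in the order
$\alpha,\beta$. For cocycles, the coboundary of $\alpha\smile_2\beta$ is
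$(-1)^{a+b}\alpha\smile_1\beta+(-1)^{ab+a+b}\beta\smile_1\alpha$ by \cite[Theorem~5.1]{St}. So this
contribution is a coboundary.

In the terms \eqref{eq:koszul-term} we have $u=u'=1$. Then $T(\bar v)=1\ot\bar v$, and $M$
annihilates $v\ot1$. So only the part $S^{r+1}V$ of the first tensor factor of $T(Q\ctr w)$
contributes, and \eqref{eq:circ-sigma} becomes \eqref{eq:trilinear} with $s=r+1$ and
$\kappa=\eta_\sigma$. Thus the term \eqref{eq:koszul-term} represents $\alpha\circ_{r+1}\beta$.

It remains to show that $\kappa_s=0$ unless $s$ is a power of $p$. Let $0<i<s$. The Yoneda
class of the exact sequence $\Omega_{[i]}\ot\Omega_{[s-i]}$ can be computed with the
contraction $\eta\ot1$. It is represented by $\sigma\mapsto\eta_\sigma\ot1$ with $|\sigma|=s-1$.
This cocycle is zero, because $\Omega_{[i]}$ has length $i<s$. Now $\Omega$ is a differential
graded Hopf algebra with primitive generators. Its comultiplication and multiplication give
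equivariant chain maps
\[
 \Omega_{[s]}\to\Omega_{[i]}\ot\Omega_{[s-i]}\to\Omega_{[s]},
\]
whose composite is multiplication by $\binom si$. By naturality of Yoneda classes,
$\binom si\kappa_s=0$. If $s$ is not a power of $p$, then some such $\binom si$ is prime to $p$.

(ii). Let $H$ be the subgroup. Let $V=\k G\oplus\k[G/H]$, with basis elements $x_g$ and
$x'_{gH}$. Put $x_H=\prod_{h\in H}x_h$ and $\partial_H=\bigwedge_{h\in H}\partial_h$, in some fixed
order. Both are $H$-invariant, since a $p$-group has no nontrivial characters with values in
$\k^\times$. Define
\[
 \alpha=\sum_{gH\in G/H}x'_{gH}\,g(\partial_H),\qquad f=\sum_{gH\in G/H}g(x_H).
\]
By (i), the component of $[\alpha,f]$ in $\coh^{s-1}(G,S)$ is $\pm\alpha(\kappa_s(f))$. Restrict
this class to $H$, and take the coefficient of $x'_H$, which is an $H$-equivariant functional on
$S$. We obtain the class $\pm\partial_H(\kappa_s(x_H))\in\coh^{s-1}(H,\k)$, since the maps
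$\eta_h$ preserve multidegree. Up to sign, this is the Yoneda class of the summand of
$\Omega_{[s]}$ that has the multidegree of $x_H$.

That summand is the augmented chain complex of the simplex with vertex set $H$. Its middle terms
are the chains on the boundary of the simplex, which is the unit sphere of the reduced regular
real representation of $H$. Its Yoneda class is therefore, up to sign, the mod $p$ Euler class of
this representation. The representation is a sum of nontrivial real characters if $p=2$, and of
nontrivial complex characters if $p$ is odd. So the Euler class is the product of their first
Stiefel--Whitney or Chern classes. These are nonzero elements of a polynomial subring of
$\coh^\bu(H,\k)$, and hence their product is nonzero.
\end{proof}

The role of prime powers here, and the two arguments that detect it, parallel \"Ozaydin's work on
equivariant maps and the Tverberg problem \cite{O}. Extensions of this kind relating $S^pV$ to
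$\Wedge^pV$ also occur in Petrov's study of the de Rham complex \cite{P}.

\begin{Cor}\label{cor:sharp}
Let $G$ be a finite group and $\k$ any field. The following are equivalent.
\begin{itemize}
\item[(i)] $|G|\neq0$ in $\k$.
\item[(ii)] For every finite dimensional $\k G$-module $V$, the Gerstenhaber bracket of invariant
polyvector fields in $\HH^\bu(S(V)\rtimes G)$ is their Schouten bracket.
\item[(iii)] For every such $V$, the Koszul resolution of $S(V)$ has a $G$-equivariant bimodule
homotopy from $\mu\ot1$ to $1\ot\mu$.
\end{itemize}
\end{Cor}

\begin{proof}
If (i) holds, then (ii) follows from Theorem~\ref{thm:schouten}, and (iii) follows by averaging.
If (i) fails, then $G$ has a subgroup of order $p$, and Theorem~\ref{thm:modular}(ii) contradicts
(ii). It also contradicts (iii). Indeed, given an equivariant homotopy $\phi_K$, we could use
$\epsilon\ot\phi_K$ in place of $\hat\eta$ in Proposition~\ref{prop:phi}. The bracket of two
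invariant polyvector fields would then lie in $\coh^0(G,\cP)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AST} M. Artin, W. Schelter and J. Tate, \emph{Quantum deformations of $\GL_n$},
Comm. Pure Appl. Math. 44 (1991), 879--895.

\bibitem{BW} B. Briggs and S. Witherspoon, \emph{Hochschild cohomology of twisted tensor products},
arXiv:2005.01087.

\bibitem{F} M. Farinati, \emph{Hochschild duality, localization, and smash products},
J. Algebra 284 (2005), 415--434.

\bibitem{G} M. Gerstenhaber, \emph{The cohomology structure of an associative ring},
Ann. of Math. 78 (1963), 267--288.

\bibitem{GK} V. Ginzburg and D. Kaledin, \emph{Poisson deformations of symplectic quotient
singularities}, Adv. Math. 186 (2004), 1--57.

\bibitem{GNW} L. Grimley, V. C. Nguyen and S. Witherspoon, \emph{Gerstenhaber brackets on Hochschild
cohomology of twisted tensor products}, J. Noncommut. Geom. 11 (2017), 1351--1379.

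\bibitem{HT} G. Halbout and X. Tang, \emph{Noncommutative Poisson structures on orbifolds},
Trans. Amer. Math. Soc. 362 (2010), 2249--2277.

\bibitem{JS} E. Jensen and A. Shepler, \emph{Stabilizing automorphisms of quantum affine space},
arXiv:2511.17802.

\bibitem{J} H. Jin, \emph{Graded automorphisms of quantum affine spaces}, arXiv:2502.09946.

\bibitem{KMOOW} T. Karada\u{g}, D. McPhate, P. S. Ocal, T. Oke and S. Witherspoon, \emph{Gerstenhaber
brackets on Hochschild cohomology of general twisted tensor products}, arXiv:1909.02181.

\bibitem{KKZ} E. Kirkman, J. Kuzmanovich and J. J. Zhang, \emph{Shephard--Todd--Chevalley theorem for
skew polynomial rings}, Algebr. Represent. Theory 13 (2010), 127--158.

\bibitem{NSW} D. Naidu, P. Shroff and S. Witherspoon, \emph{Hochschild cohomology of group extensions
of quantum symmetric algebras}, Proc. Amer. Math. Soc. 139 (2011), 1553--1567.

\bibitem{NaW} D. Naidu and S. Witherspoon, \emph{Hochschild cohomology and quantum Drinfeld Hecke
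algebras}, arXiv:1111.5243.

\bibitem{NW1} C. Negron and S. Witherspoon, \emph{An alternate approach to the Lie bracket on
Hochschild cohomology}, Homology Homotopy Appl. 18 (2016), 265--285.

\bibitem{NW2} C. Negron and S. Witherspoon, \emph{The Gerstenhaber bracket as a Schouten bracket for
polynomial rings extended by finite groups}, arXiv:1511.02533.

\bibitem{O} M. \"Ozaydin, \emph{Equivariant maps for the symmetric group}, preprint, 1987.

\bibitem{P} A. Petrov, \emph{Non-decomposability of the de Rham complex and non-semisimplicity of the
Sen operator}, preprint, 2023.

\bibitem{SW1} A. V. Shepler and S. Witherspoon, \emph{Group actions on algebras and the graded Lie
structure of Hochschild cohomology}, J. Algebra 351 (2012), 350--381.

\bibitem{SW2} A. V. Shepler and S. Witherspoon, \emph{Gerstenhaber brackets for skew group algebras in
positive characteristic}, arXiv:1905.09613.

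\bibitem{St} N. E. Steenrod, \emph{Products of cocycles and extensions of mappings},
Ann. of Math. 48 (1947), 290--320.

\bibitem{V} Y. Volkov, \emph{Gerstenhaber bracket on the Hochschild cohomology via an arbitrary
resolution}, arXiv:1610.05741.

\bibitem{WZ} S. Witherspoon and G. Zhou, \emph{Gerstenhaber brackets on Hochschild cohomology of quantum
symmetric algebras and their group extensions}, arXiv:1405.5465.

\end{thebibliography}

\end{document}
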